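\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{SICs from normalized Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A SIC consists of $d^2$ equiangular lines in a $d$-dimensional space.
Iverson and Mixon showed how to build one from any modular Hadamard matrix whose order equals $8$ in the underlying field.
In this note, we give a shorter proof of their theorem.
Once the Hadamard matrix is normalized at the position of a given vector, its entries display all the inner products with that vector, and the remaining properties follow from one matrix factorization.
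\end{abstract}

\section{Introduction}

Let $K$ be a field in which $-1$ is not a square, and put $L=K(\mathrm{i})$ with $\mathrm{i}^2=-1$.
Note that $2\neq0$ in $K$.
The main examples are $K=\mathbb{R}$ and $K=\mathbb{F}_p$ with $p\equiv3\bmod4$.
We write $\alpha\mapsto\overline{\alpha}$ for the automorphism of $L$ that fixes $K$ and negates $\mathrm{i}$, and we equip $L^d$ with the form $(x,y)=x^*y$, where $*$ is the conjugate transpose.
Indices run over $[d]:=\{1,\ldots,d\}$, the standard basis is $e_1,\ldots,e_d$, its sum is $\mathbf{1}$, and $\circ$ is the entrywise product.
We use the following definition from~\cite{IversonM:25}.

\begin{definition}
\label{defn:SIC}
Suppose $a,b,c\in K$ satisfy $a^2\neq b$.
An \textbf{$(a,b,c)$-SIC} is a family $\{x_u\}_{u\in X}$ in $L^d$ with $|X|=d^2$ such that
\begin{itemize}
\item[(a)] $(x_u,x_u)=a$ for every $u$,
\item[(b)] $(x_u,x_v)(x_v,x_u)=b$ whenever $u\neq v$,
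\item[(c)] $\sum_{u}x_ux_u^*=cI$, and
\item[(d)] the vectors $x_u$ span $L^d$.
\end{itemize}
\end{definition}

Complex SICs come from quantum information theory~\cite{RenesBKSC:04,Zauner:99}, and an early example is given by Hoggar's $64$ lines in $\mathbb{C}^8$~\cite{Hoggar:81}.
Jedwab and Wiebe~\cite{JedwabW:15} obtained these lines by rescaling one coordinate at a time in the rows of a Hadamard matrix.
Greaves, Iverson, Jasper, and Mixon~\cite{GreavesIJM:22} generalized Hoggar's lines to an infinite family over $\mathbb{F}_9$.
Iverson and Mixon~\cite{IversonM:25} then showed that every modular Hadamard matrix of suitable order yields a SIC, and they used this to find SICs with no symmetry at all.

Their proof is an elementary calculation in several parts.
It establishes a four-branch formula for the Gram matrix by checking three cases, computes the norms separately, and evaluates the sum in (c) entry by entry in two more cases.
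In Section~2, we replace this with a single table of inner products and a one-line matrix identity.
Section~3, which is not needed for the proof, uses the same table to recover the Gram matrix and to explain the constants in the construction.

\section{A short proof}

A matrix $H\in K^{d\times d}$ is \textit{modular Hadamard} if its entries are $\pm1$ and $H^\top H=dI$.
We prove the main result of~\cite{IversonM:25} in its full generality.

\begin{theorem}[Theorem~2 in~\cite{IversonM:25}]
\label{thm.main}
Suppose $d=8$ in $K$, let $H\in K^{d\times d}$ be a modular Hadamard matrix with columns $h_1,\ldots,h_d$, and put $z:=-2(1+\mathrm{i})$.
Then
\[
x_{ij}:=h_j\circ(\mathbf{1}+ze_i)=h_j+zH_{ij}e_i,
\qquad i,j\in[d],
\]
defines a $(12,16,96)$-SIC in $L^d$.
\end{theorem}

For the orbit of a seed vector under a unitary group, it is enough to check (a) and (b) against the seed.
There need not be such a group here, but the shortcut survives: each $x_{ij}$ becomes the seed $\mathbf{1}+ze_i$ after a change of signs in $H$.
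That such sign changes give equivalent vectors is known; see Section~3 of~\cite{JedwabW:15} and Theorem~15(a) in~\cite{IversonM:25}.
Our observation is that making them first, separately for each vector, removes the need to compute the Gram matrix.
For (c), we adapt the standard argument for Gabor frames, which sums over modulations before translations.
The additive form of $x_{ij}$ and the argument for (d) are taken from~\cite{IversonM:25}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We have $12^2-16=2^7\neq0$, and
\[
\overline{z}+z=-4,
\qquad
\overline{z}-z=4\mathrm{i},
\qquad
\overline{z}z=8.
\]

For (a) and (b), fix $(i,j)$.
Negating a row of $H$ negates the same coordinate in every vector, and negating a column negates $d$ of the vectors.
Both operations keep $H$ modular Hadamard, and neither changes the quantities in (a) and (b).
By negating rows and then columns, we may therefore assume that column $j$ and row $i$ of $H$ are all ones.
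Then for every $(k,l)$,
\begin{equation}
\label{eq:seed}
(x_{ij},x_{kl})
=(h_j+ze_i,\,h_l+zH_{kl}e_k)
=(\overline{z}+zH_{kl})+8\delta_{ik}+8\delta_{jl}.
\end{equation}
In words, the table of these inner products is obtained from $H$ by writing $-4$ for each $1$ and $4\mathrm{i}$ for each $-1$, and then adding $8$ along row $i$ and along column $j$.
Listing that row and column first, we get
\begin{equation}
\label{eq:table}
H=
\left[\begin{array}{c|ccc}
1&1&\cdots&1\\ \hline
1&&&\\
\vdots&&\pm1&\\
1&&&
\end{array}\right],
\qquad
\big[(x_{ij},x_{kl})\big]_{k,l}=
\left[\begin{array}{c|ccc}
12&4&\cdots&4\\ \hline
4&&&\\
\vdots&&-4\text{ or }4\mathrm{i}&\\
4&&&
\end{array}\right].
\end{equation}
The corner gives (a), and every other entry $\alpha$ satisfies $\alpha\overline{\alpha}=16$, which gives (b).

For (c) and (d), return to the original $H$.
The vectors $x_{i1},\ldots,x_{id}$ are the columns of $D_iH$, where $D_i:=I+ze_ie_i^\top$.
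Both factors are invertible, since $1+z=-1-2\mathrm{i}\neq0$ and $H^\top H=8I$.
This gives (d), as well as $HH^\top=8I$.
As $z+\overline{z}+z\overline{z}=4$, we conclude that
\[
\sum_{i,j}x_{ij}x_{ij}^*
=\sum_iD_iHH^\top D_i^*
=8\sum_i(I+4e_ie_i^\top)
=8(d+4)I
=96I.
\qedhere
\]
\end{proof}

A relative of~\eqref{eq:table} appears in Section~VI of~\cite{SzymusiakS:16}.
Working with the Sylvester matrix of order~$8$, Szymusiak and S{\l}omczy\'nski show that its negative entries index the Hoggar lines orthogonal to the conjugate of the seed.

\section{Consequences and discussion}

The study of automorphisms in~\cite{IversonM:25} relies on the exact Gram matrix, which is given there in Lemma~3.
Our proof bypasses that lemma, but undoing the normalization recovers it as a product formula that also covers the diagonal.

\begin{corollary}
In the setting of Theorem~\ref{thm.main}, for all $i,j,k,l\in[d]$,
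\[
(x_{ij},x_{kl})
=(1-2\delta_{ik}-2\delta_{jl})\,(\overline{z}H_{ij}H_{il}+zH_{kj}H_{kl}).
\]
\end{corollary}

\begin{proof}
Negating a row of $H$ changes neither side, and negating column $m$ multiplies both sides by $(-1)^{\delta_{jm}+\delta_{lm}}$.
We may thus assume that row $i$ and column $j$ are all ones, and then the formula agrees with~\eqref{eq:table}.
\end{proof}

The table also shows that the choices of $d$ and $z$ are forced.
For $L=\mathbb{C}$, this is contained in Theorem~5 of~\cite{JedwabW:15}, whose proof arrives at the same equations as ours.

\begin{proposition}
Take any $d\geq3$, any modular Hadamard matrix $H\in K^{d\times d}$, and any $z\in L$.
The vectors $x_{ij}=h_j\circ(\mathbf{1}+ze_i)$ form a SIC if and only if $d=8$ in $K$ and $z=-2(1\pm\mathrm{i})$.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm.main}, since the conjugate of a SIC is a SIC.
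Now suppose the vectors form an $(a,b,c)$-SIC, and put $T:=z+\overline{z}$ and $N:=z\overline{z}$.
We only use (a) and (b), so we may assume that the first row and column of $H$ are all ones.
The expansion in~\eqref{eq:seed} becomes
\[
(x_{11},x_{kl})=(\overline{z}+zH_{kl})+N\delta_{1k}+d\delta_{1l}.
\]
The corner and border of the table give
\[
a=T+N+d,
\qquad
b=(T+N)^2=(T+d)^2.
\]
Since $a^2\neq b$, both $N$ and $d$ are nonzero in $K$.
In particular, $H$ is invertible.
Its second and third rows then differ, so both signs occur among the entries $H_{kl}$ with $k,l\geq2$.
These entries give
\[
b=T^2=4N-T^2.
\]
From $(T+N)^2=(T+d)^2=T^2$, we get $N=d=-2T$, and so $T\neq0$.
Then $T^2=2N=-4T$ yields $T=-4$ and $N=d=8$.
Hence $z$ is a root of $t^2+4t+8$, that is, $z=-2(1\pm\mathrm{i})$.
\end{proof}

Each numerical coincidence behind Theorem~\ref{thm.main} thus has its own place in~\eqref{eq:table}.
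The two values inside the border have the same norm because the real and imaginary parts of $z$ agree up to sign.
The identity $z\overline{z}=8$ turns $-4$ into $4$ along the distinguished row, and the hypothesis $d=8$ does the same along the distinguished column.

\end{document}
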